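# Continuity of composition for topological computational paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramos, de Queiroz, de Oliveira and de Veras topologize a groupoid of computational paths as a quotient of a space of words. They show that multiplication is continuous when the final and ordinary topologies on composable pairs agree, and they give sufficient conditions for this agreement. We prove the converse for a class of presentations that contains the fundamental groupoids of all connected, locally path-connected, separable metrizable spaces, and we determine exactly when the two properties hold. The converse fails for unrestricted presentations. We also give a necessary and sufficient form of their invariance theorem under first countability, and extend their description of observable quotients from a point to any space. Finally, we show that the Hawaiian earring group with the quotient topology is not regular, answering a question of Brazas and Fabel.

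## 1. Introduction

### 1.1 Setting

Let $G$ be a groupoid whose objects form a space $X$. We compose from left to right and write $G_x=s^{-1}(x)$. A superscript $(n)$ denotes composable $n$-tuples.

An *alphabet* for $G$ is a space $A$ with a continuous involution $a\mapsto\bar a$ and a map $a\mapsto[a]\in G$. We require that $[\bar a]=[a]^{-1}$, that the endpoints of $[a]$ depend continuously on $a$, and that the arrows $[a]$ generate $G$. Put
$$T=X\sqcup\coprod_{n\ge1}A^{(n)},$$
and let $q:T\to G$ evaluate words. With the quotient topology, $G$ is a *presented groupoid*. Source, target, identities and inversion are continuous.

The set $G^{(n)}$ has an *ordinary* topology as a subspace of $G^n$, and a *final* topology as a quotient of $T^{(n)}$. The ordinary topology is meant unless we say otherwise. Multiplication is always continuous for the final topology. Following [14], $G$ is *(product-quotient) compatible* if the two topologies on $G^{(2)}$ agree.

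This covers the following cases.

* A presentation in [14] has a space $\widetilde E=E\sqcup E^{-1}$ of signed primitive steps and a realization $\widetilde\rho:\widetilde E\to X^I$. Its *trace-sensitive quotient* $G^{\rm tr}$ has alphabet $\widetilde E$. The auxiliary coherent path used in [14] can be omitted by [14, Proposition 3.3].
* The *observable quotient* $G^{\rm obs}$ has the same alphabet, with the topology induced by $\widetilde\rho$. This is because equal-slot concatenation $(X^I)^{(n)}\to X^I$ is a homeomorphism. This alphabet is second countable whenever $X$ is, whatever $E$ may be.
* The alphabet $X^I$ gives the fundamental groupoid $\Pi_1^q(X)$ with the quotient of the compact-open topology. This is the arrow space of the *universal presentation* of [14].
* With one object, a loop space as alphabet gives the quotient-topologized fundamental group $\pi_1^q$. Likewise $T(x,x)$ as alphabet gives the based quotient of a presentation.

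In the last two cases, concatenation and the one-letter inclusion are continuous and preserve classes. The arrow topology and the final topologies can therefore be computed from single letters.

We call a space $k_\omega$ if it is the inductive limit of an increasing sequence of closed, compact, metrizable subspaces $K_n$. Such a space is Hausdorff and sequential, each convergent sequence lies in some $K_n$, and finite products are again $k_\omega$ [8]. The *Kolmogorov quotient* of a space identifies topologically indistinguishable points.

### 1.2 Previous results

The main results of [14] are the following.

1. **Composition.** Compatibility implies continuity of multiplication (Theorem 5.2). The converse is explicitly not asserted. Compatibility holds if $q$ is open, or if the final pair space is compact and the ordinary one is Hausdorff (Theorems 5.4 and 5.5).
2. **Invariance.** An isomorphism given in both directions by continuous finite-word codes is a homeomorphism of trace-sensitive arrow spaces and of final pair spaces (Theorem 4.2).
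3. **Observation.** Over a one-point space, the observable topology either records length parity or is indiscrete (Theorem 4.4).

Holkar, Hossain and Kulkarni [10] proved that $\Pi_1^q(X)$ is a topological groupoid when $X$ is locally path-connected and semilocally simply connected. Compatibility in this case is [14, Theorem 6.6]. The question of optimal hypotheses is raised in [9]. Fabel [7] proved that multiplication is discontinuous for the Hawaiian earring.

For groups, Brazas [3] treated the suspensions $\Sigma(Y_+)$ using free topological groups. For compact metrizable $X$, Brazas and Fabel [5] showed that $\pi_1^q(X)$ is a topological group when its square is compactly generated, for example when it is $k_\omega$.

### 1.3 New results

Call $G$ *openly transitive* if there are an object $x_0$, a second countable space $C$ and a continuous map $c:C\to G_{x_0}$ such that
$$\tau=t\circ c:C\longrightarrow X$$
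is an open surjection.

This is automatic for one object. It holds for $\Pi_1^q(X)$ when $X$ is connected, locally path-connected and second countable: take for $C$ the space of paths starting at $x_0$, on which endpoint evaluation is open.

**Theorem 1.** *Let $G$ be an openly transitive presented groupoid on a separable metrizable space $X$, with a second countable alphabet. Let $H$ be the Kolmogorov quotient of $G(x_0,x_0)$. The following are equivalent.*

1. *Multiplication $G^{(2)}\to G$ is continuous.*
2. *$G$ is compatible.*
3. *The final and ordinary topologies on $G^{(n)}$ agree for every $n$.*
4. *Either $H$ is metrizable, or $H$ is $k_\omega$ and $X$ is locally compact.*

The one-object case needs no local connectedness or separation hypothesis on the space whose loops are considered.

**Corollary.** *Let $q:\Omega\to\Gamma$ be the projection from loops to $\pi_1^q$ for a second countable space. Alternatively, let it be a based quotient map, for either topology, of a presentation with $X$ and $E$ second countable. Then $\Gamma$ is a topological group if and only if $q\times q$ is quotient. This holds if and only if the Kolmogorov quotient of $\Gamma$ is metrizable or $k_\omega$.*

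For fundamental groupoids, the second alternative in (4) has a geometric form. Let $H_x$ be the Kolmogorov quotient of $\pi_1^q(X,x)$. Call $X$ *semilocally $\pi_1$-compact* if each $x$ has a neighbourhood $U$ such that the image of $\pi_1(U,x)$ in $H_x$ lies in a compact metrizable subspace. Every semilocally simply connected space has this property.

**Theorem 2.** *Let $X$ be connected, locally path-connected, separable and metrizable, and let $H=H_{x_0}$.*

(a) *$\pi_1^q(X,x_0)$ is a topological group if and only if $H$ is metrizable or $X$ is semilocally $\pi_1$-compact.*

(b) *$\Pi_1^q(X)$ is a topological groupoid if and only if it is compatible. This holds if and only if $H$ is metrizable, or $X$ is both locally compact and semilocally $\pi_1$-compact.*

So for a Peano continuum, the fundamental groupoid is topological exactly when the fundamental group is. Example 5.1 shows that this fails without local compactness, and that compatibility is not a homotopy invariant.

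**Theorem 3.** *Let $G,G'$ be presented groupoids on first countable Hausdorff spaces, with first countable alphabets $A,A'$. Let $\phi:G\to G'$ be a functor that is continuous on objects. Then $\phi$ is continuous if and only if the map $A\to G'$, $a\mapsto\phi[a]$, is continuous. In that case $\phi$ is also continuous on all final tuple spaces.*

Thus an isomorphism over $X$ is a homeomorphism exactly when it and its inverse are continuous on letters. No word codes are needed. The theorem applies to all observable quotients over metrizable spaces.

For a presentation as in [14], put $R=\widetilde\rho(\widetilde E)\subseteq X^I$. Form $\widehat G$ from $G$ by imposing $[e]=[f]$ whenever $\widetilde\rho(e)=\widetilde\rho(f)$. Topologize $\widehat G$ using the alphabet $R$, with path reversal as involution.

**Theorem 4.**

(a) *For every presentation, the topology of $G^{\rm obs}$ is induced by the projection $G\to\widehat G$.*

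(b) *If $X$ is metrizable and $E$ is first countable, then $G^{\rm tr}=G^{\rm obs}$ if and only if $\widetilde\rho(e_k)\to\widetilde\rho(e)$ always implies $[e_k]\to[e]$ in $G^{\rm tr}$.*

Over a point, with $E\neq\emptyset$, the alphabet $R$ is one self-inverse letter. So $\widehat G$ is the discrete group $\mathbb Z/2$ if all relations preserve parity, and is trivial otherwise. This recovers the classification in [14, Theorem 4.4].

The last theorem strengthens the Hawaiian earring obstruction used in [14, Proposition 6.8].

**Theorem 5.** *The space $\pi_1^q(\mathbb H)$ of the Hawaiian earring $\mathbb H$ is not regular. In particular, it is not homeomorphic to any topological group.*

This space is Hausdorff [5], and its regularity is listed as unknown in [4]. Brazas and Fabel [5] ask whether $\pi_1^q$ of a compact metric space must be $T_4$ when it is $T_1$. Theorem 5 answers this in the negative.

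Section 6 shows that Theorems 1 and 3 fail for unrestricted presentations. I do not know whether (1)⇒(2) in Theorem 1 remains true if only open transitivity is dropped.

### 1.4 Sources of the methods

Lemma 2.1 adapts the known productivity of quotient maps in the category of sequential spaces (see [6]).

Banakh and Zdomskyy [2] proved that a sequential topological group of countable $cs^*$-character is metrizable or has an open $k_\omega$ subgroup. The one-object case of (1)⇒(4) can be deduced from their theorem. Section 4.3 follows their method, using the fan argument of [1] and an argument of Nyikos [11], and carries it out in a groupoid.

The diagonal construction for Theorem 5 is inspired by Schröder's proof [12] that the sequential topology on $\mathbb N^{\mathbb N^{\mathbb N}}$ is not regular.

## 2. The final topology, invariance and observation

**Lemma 2.1.** *Suppose $X$ is Hausdorff and $X,A$ are first countable. A subset of $G^{(n)}$ is closed in the final topology if and only if it is sequentially closed in the ordinary topology. Consequently:*

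* *$G$ is sequential;*
* *multiplication is sequentially continuous;*
* *the two topologies on $G^{(n)}$ agree if and only if $G^{(n)}$ is sequential.*

*Proof.* A sequentially closed set has closed preimage in the first countable space $T^{(n)}$.

Conversely, let $F$ be closed in the final topology. The set $T^{(n)}$ is closed in $T^n$ and is the full preimage of $G^{(n)}$. Hence $(q^n)^{-1}F$ is closed in $T^n$.

Let $S=\mathbb N\cup\{\infty\}$ be the convergent sequence. Call a map $S\to G$ *liftable* if it factors through a continuous map $S\to T$. We prove by induction on $k$ that
$$(\sigma_1\times\dots\times\sigma_n)^{-1}F\quad\text{is closed in }S^n$$
whenever $\sigma_1,\dots,\sigma_k:S\to G$ are continuous and the other $\sigma_i$ are liftable. The case $k=0$ is clear.

Assume the statement for some $k<n$, and fix all the maps except $\sigma_{k+1}$. A convergent sequence in $T$ defines a liftable map. By the induction hypothesis, the preimage of $F$ in $S^k\times T\times S^{n-k-1}$ is therefore sequentially closed, hence closed. The product of a quotient map with the identity of a compact Hausdorff space is quotient [13]. So the preimage of $F$ in $S^k\times G\times S^{n-k-1}$ is closed. Pulling back along any continuous $\sigma_{k+1}$ completes the induction.

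Taking $k=n$ and restricting to the diagonal of $S^n$ shows that $F$ is sequentially closed.

The first and third consequences are immediate. For the second, the preimage of a closed set under multiplication is closed in the final topology, hence sequentially closed. ∎

**Proof of Theorem 3.** Necessity is clear. Suppose $a\mapsto\phi[a]$ is continuous. By Lemma 2.1, the map
$$(a_1,\dots,a_n)\longmapsto\phi[a_1]\cdots\phi[a_n]$$
is sequentially continuous on the first countable space $A^{(n)}$, hence continuous. The map $x\mapsto1_{\phi(x)}$ is also continuous. So $\phi q$ is continuous, and therefore $\phi$ is.

The induced map on ordinary tuple spaces pulls sequentially closed sets back to sequentially closed sets. By Lemma 2.1 it is continuous for the final topologies. ∎

Theorem 3 applies in cases where word codes do not exist. For example, present the group $\mathbb R/\mathbb Z$ once with $E=\mathbb R/\mathbb Z$ and once with a Cantor set $E'$ mapping continuously onto it. Both presentations give the usual topology. But every continuous map from $E$ to the totally disconnected space of words in $E'$ is constant.

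**Proof of Theorem 4.** (a) Let $T$ be the observable word space, $\widehat T$ the word space of $R$, and $\pi:G\to\widehat G$ the projection. Letterwise realization $p:T\to\widehat T$ is surjective, induces the topology of $T$, and satisfies $\widehat q\,p=\pi q$. In particular, $\pi$ is continuous.

Let $U\subseteq G^{\rm obs}$ be open. Then $q^{-1}U=p^{-1}V$ for some open $V$. Thus $q^{-1}U$ is invariant under replacing a letter by another with the same realization. These replacements generate the relation defining $\widehat G$, so $U=\pi^{-1}\widehat U$ for some set $\widehat U$. Surjectivity of $p$ gives $\widehat q^{-1}\widehat U=V$. Hence $\widehat U$ is open.

(b) The identity $G^{\rm tr}\to G^{\rm obs}$ is always continuous. Apply Theorem 3 to its inverse, noting that the observable alphabet is pseudometrizable. ∎

## 3. Three elementary lemmas

Say that $f:Y\to Z$ *lifts sequences* if, whenever $z_k\to f(y)$, there are $y_k\to y$ with $f(y_k)=z_k$ for all large $k$.

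**Lemma 3.1.** *An open map with first countable domain lifts sequences. A map that lifts sequences and has sequential codomain is open.*

*Proof.* For the first claim, let $(V_n)$ be a decreasing open base at $y$. Choose strictly increasing $k_n$ with $z_k\in f(V_n)$ for all $k\ge k_n$. For $k_n\le k<k_{n+1}$, take $y_k\in V_n$ over $z_k$. For the second claim, the image of an open set is sequentially open. ∎

**Lemma 3.2.** *Let $f:Y\to Z$ be a quotient map, where $Y$ is first countable and $Z$ has unique sequential limits. Every convergent sequence in $Z$ has a subsequence that is the image of a convergent sequence in $Y$.*

*Proof.* Let $z_k\to z$. The claim is trivial if $z_k=z$ infinitely often, so assume $z_k\ne z$ for all $k$. Then $D=\{z_k\}$ is not closed, so some sequence $y_j\in f^{-1}D$ converges to a point $y\notin f^{-1}D$. Write $f(y_j)=z_{k_j}$. No index occurs infinitely often, since otherwise $f(y)\in D$ by uniqueness of limits. Pass to a subsequence along which $k_j$ increases. ∎

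**Lemma 3.3.** *Let $Z$ be sequential with unique sequential limits.*

(a) *Every continuous image in $Z$ of a compact metrizable space is closed, compact and metrizable.*

(b) *Suppose there are countably many such images, and each convergent sequence has infinitely many terms in one of them. Then $Z$ is $k_\omega$.*

*Proof.* (a) Let $f:L\to Z$ be the map. Images of closed subsets of $L$ are sequentially closed, so $f$ is a closed map. Hence $f(L)$ is closed, normal and $T_1$. A compact Hausdorff space with a countable network is metrizable.

(b) Let $K_n$ be the union of the first $n$ images. By (a), it is closed, compact and metrizable. Constant sequences show that the $K_n$ cover $Z$. A set meeting each $K_n$ in a closed set is sequentially closed, hence closed. ∎

## 4. Proof of Theorem 1

The implications (3)⇒(2)⇒(1) are immediate. Below we use sequential continuity of multiplication without comment. We also use that $\tau$ lifts sequences, by Lemma 3.1.

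### 4.1 Reduction to unique sequential limits

Write $g\rightsquigarrow h$ if the constant sequence $g$ converges to $h$. Such arrows are parallel, because $X$ is Hausdorff. This preorder respects products and inverses. It is symmetric, since $g\rightsquigarrow h$ gives
$$h=gg^{-1}h\ \rightsquigarrow\ gh^{-1}h=g.$$
So it is a congruence, and it coincides with topological indistinguishability. The Kolmogorov quotient $\overline G$ is therefore a $T_1$ presented groupoid with the same alphabet. It is openly transitive, and its group at $x_0$ is $H$.

The surjection $G^{(n)}\to\overline G^{(n)}$ induces the topology of its domain, and sequentially closed subsets of its domain are unions of fibres. Hence one of these spaces is sequential exactly when the other is. Similarly, multiplication is continuous in $G$ exactly when it is continuous in $\overline G$. By Lemma 2.1, we may assume that $G$ is $T_1$.

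Then **$G$ has unique sequential limits.** Suppose $g_k\to g$ and $g_k\to h$. The arrows $g,h$ are parallel. Choose $u\in C$ with $\tau(u)=s(g)$, and lift $s(g_k)$ to $u_k\to u$. Then
$$1_{x_0}=c(u_k)\,g_kg_k^{-1}\,c(u_k)^{-1}\longrightarrow c(u)\,gh^{-1}\,c(u)^{-1}.$$
Since $G$ is $T_1$, the limit equals $1_{x_0}$. Thus $g=h$.

The group $H=G(x_0,x_0)$ is closed in $G$. It is therefore a quotient of the second countable space $T_0=q^{-1}H$, and so it is sequential and hereditarily Lindelöf.

### 4.2 Proof of (4)⇒(3)

By Lemma 2.1, it suffices to show that each $G^{(n)}$ is sequential.

**Case 1: $H$ is metrizable.** Define
$$\Phi:C\times H\times C\to G,\qquad\Phi(u,h,v)=c(u)^{-1}h\,c(v).$$
This map is surjective. It is sequentially continuous on a first countable space, hence continuous.

It also lifts sequences. Given $g_k\to\Phi(u,h,v)$, lift $s(g_k)$ to $u_k\to u$ and $t(g_k)$ to $v_k\to v$. Then $h_k=c(u_k)g_kc(v_k)^{-1}$ converges to $h$, and $\Phi(u_k,h_k,v_k)=g_k$.

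By Lemma 3.1, $\Phi$ is open. So $G$ is first countable, and so is each $G^{(n)}$.

**Case 2: $H=\varinjlim K_n$ is $k_\omega$ and $X$ is locally compact.**

*Claim. For each $x\in X$ there is a compact metrizable set $B\subseteq G_{x_0}$ such that $t(B)$ is a neighbourhood of $x$.*

Choose $u\in C$ with $\tau(u)=x$. There are an open neighbourhood $V$ of $u$ and a set $K=K_n$ such that
$$c(v)c(v')^{-1}\in K\qquad\text{whenever }v,v'\in V\text{ and }\tau(v)=\tau(v').$$
Otherwise we could find $v_n,v_n'\to u$ with $c(v_n)c(v_n')^{-1}\in H\setminus K_n$. This sequence would converge to $1$ without lying in any single $K_n$.

Choose a compact neighbourhood $L\subseteq\tau(V)$ of $x$, and put
$$B=\{g\in G_{x_0}: t(g)\in L,\ \text{and } g\,c(v)^{-1}\in K\text{ for all }v\in V\text{ with }\tau(v)=t(g)\}.$$
This set contains $c(v)$ for every $v\in V\cap\tau^{-1}L$. Hence $t(B)=L$.

Suppose $g_k\in B$, $v\in V$ and $t(g_k)\to\tau(v)$. Lifting through $\tau$ gives, for large $k$,
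$$g_k=h_k\,c(v_k),\qquad h_k\in K,\quad v_k\in V,\quad v_k\to v.\tag{$*$}$$
This has three consequences.

* *$B$ is closed.* If $g_k\to g$ with $g_k\in B$, then $g\in G_{x_0}$ and $t(g)\in L$. For each $v\in V$ over $t(g)$, formula $(*)$ gives $h_k\to g\,c(v)^{-1}$, so this limit lies in $K$. Thus $B$ is sequentially closed, hence closed. In particular, $B$ is sequential.
* *$B$ is sequentially compact.* Pass first to a subsequence along which $t(g_k)$ converges in $L$. Then apply $(*)$ and pass to a subsequence along which $h_k$ converges in $K$.
* *$B$ is second countable.* The map $(h,v)\mapsto h\,c(v)$ from $\{(h,v)\in K\times V:h\,c(v)\in B\}$ to $B$ is continuous and surjective. By $(*)$ it lifts sequences, so it is open. Its domain is second countable.

A first countable space with unique sequential limits is Hausdorff. So $B$ is compact, Hausdorff and second countable, which proves the claim.

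Choose countably many such sets $B_i$ so that the interiors of the $t(B_i)$ cover $X$. Consider the continuous maps
$$B_i\times K_n\times B_j\to G,\qquad(b,h,b')\mapsto b^{-1}hb'.$$
Let $g_k\to g$. For suitable $i,j$ and all large $k$, there are $b_k\in B_i$ and $b_k'\in B_j$ with $t(b_k)=s(g_k)$ and $t(b_k')=t(g_k)$. Pass to a subsequence along which both converge. Then $b_kg_k(b_k')^{-1}$ converges in $H$, so it lies in one $K_n$. Thus infinitely many $g_k$ lie in the image of one of the displayed maps.

By Lemma 3.3, $G$ is $k_\omega$. Hence $G^n$ is sequential, and so is its closed subspace $G^{(n)}$.

### 4.3 Proof of (1)⇒(4)

Assume multiplication is continuous. Then $H$ is a $T_1$ topological group, so it is regular. Suppose $H$ is not metrizable. By the Birkhoff–Kakutani theorem, it is not first countable. We show that $X$ is locally compact and that $H$ is $k_\omega$.

Let $\mathcal N$ consist of the images in $H$ of the members of a countable base of $T_0$. Lemma 3.2 gives:

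> **(N)** If $h_k\to h$ and $U$ is a neighbourhood of $h$, then some $N\in\mathcal N$ with $N\subseteq U$ contains infinitely many terms $h_k$.

A *transversal* of an array $(a_{n,m})$ is a sequence $(a_{n_k,m_k})_k$ with $n_k\to\infty$. The $n$th *row* is $(a_{n,m})_m$.

**Step 1. There is an array $(a_{n,m})$ in $H$ whose rows converge to $1$ and which has no convergent transversal.**

Suppose not. Since $H$ is regular and hereditarily Lindelöf, there are decreasing closed neighbourhoods $F_n$ of $1$ with intersection $\{1\}$. Given an array whose rows converge to $1$, delete finitely many terms of row $n$ so that it lies in $F_n$. A convergent transversal then has limit $1$. So every such array has a transversal converging to $1$.

Call a set a *sequential neighbourhood* if it contains a tail of every sequence converging to $1$. Let $U$ be a neighbourhood of $1$, and list the members of $\mathcal N$ inside $U$ as $N_1,N_2,\dots$. Some union $N_1\cup\dots\cup N_n$ is a sequential neighbourhood. Otherwise, choose row $n$ converging to $1$ outside this union, and a transversal converging to $1$ contradicts (N).

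There are only countably many finite unions of members of $\mathcal N$. Taking finite intersections, we obtain decreasing sequential neighbourhoods $\Sigma_n$ such that every neighbourhood of $1$ contains one of them.

For each $n$ there is $k$ with $\Sigma_k\Sigma_k\subseteq\Sigma_n$. Otherwise there would be $x_k,y_k\in\Sigma_k$ with $x_ky_k\notin\Sigma_n$ for all $k$, although $x_ky_k\to1$. Put
$$U_n=\{h\in H:h\Sigma_k\subseteq\Sigma_n\text{ for some }k\}.$$
Then $1\in U_n\subseteq\Sigma_n$. If $h\Sigma_k\subseteq\Sigma_n$ and $\Sigma_l\Sigma_l\subseteq\Sigma_k$, then $h\Sigma_l\subseteq U_n$. So $U_n$ is sequentially open, hence open. The $U_n$ form a countable base at $1$, a contradiction.

Call a subset of $G$ *bounded* if every sequence in it has a subsequence converging in $G$.

**Step 2. If $Y$ is first countable and $f:Y\to G_{x_0}$ is continuous, then each $y\in Y$ has an open neighbourhood with bounded image.**

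Suppose not, and let $(V_n)$ be a decreasing open base at $y$. Choose $b_{n,m}\in f(V_n)$ so that no row has a convergent subsequence. Every transversal of this array converges to $b=f(y)$. With the array from Step 1, put
$$d_{n,m}=a_{n,m}\,b_{n,m}.$$

No sequence $(d_{n_k,m_k})$ with pairwise distinct index pairs converges. Indeed, after passing to a subsequence, such a convergent sequence would fall into one of two cases.

* If $n_k\to\infty$, then $a_{n_k,m_k}=d_{n_k,m_k}b_{n_k,m_k}^{-1}$ converges, contrary to Step 1.
* If $n_k=n$ is constant and $m_k$ increases, then $b_{n,m_k}=a_{n,m_k}^{-1}d_{n,m_k}$ converges, contrary to the choice of row $n$.

In particular, $d_{n,m}=b$ for only finitely many index pairs. For large $n_0$, the set $D=\{d_{n,m}:n\ge n_0\}$ therefore omits $b$. Every convergent sequence of points of $D$ has a constant subsequence, so $D$ is closed.

By continuity of multiplication at $(1_{x_0},b)$, there are neighbourhoods $U$ of $1_{x_0}$ and $W$ of $b$ whose composable products avoid $D$. Choose $n\ge n_0$ with $f(V_n)\subseteq W$, and then $m$ with $a_{n,m}\in U$. The product $d_{n,m}$ lies in $D$, a contradiction.

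**Step 3. Conclusion.**

Apply Step 2 to $c:C\to G_{x_0}$. Each point of $X$ has an open neighbourhood $\tau(V)$ in which every sequence has a subsequence converging in $X$. As $X$ is metrizable, it is locally compact.

Now apply Step 2 to $q:T_0\to H$. We obtain a countable open cover $(V_i)$ of $T_0$ with each $Q_i=q(V_i)$ bounded.

The closure $\overline{Q_i}$ is compact. To see this, take an open cover of $H$. Since $H$ is regular and Lindelöf, there is a countable open cover $(O_j)$ whose closures refine it. Finitely many $O_j$ cover $Q_i$, since a sequence $h_k\in Q_i\setminus(O_1\cup\dots\cup O_k)$ would have no convergent subsequence. So finitely many members of the original cover contain $\overline{Q_i}$ in their union.

Each $\overline{Q_i}$ has a countable network, so it is metrizable. By Lemma 3.2, each convergent sequence in $H$ has infinitely many terms in some $Q_i$. By Lemma 3.3, $H$ is $k_\omega$. This proves Theorem 1. ∎

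## 5. Fundamental groupoids

**Proof of Theorem 2.** By Theorem 1 and its corollary, it suffices to prove that $H$ is $k_\omega$ if and only if $X$ is semilocally $\pi_1$-compact.

Work in the Kolmogorov quotient $G$ of $\Pi_1^q(X)$. By Section 4.1, it has unique sequential limits and $G(x,x)=H_x$. The sets $G(y,z)$ are closed, hence sequential. Translations between them are therefore homeomorphisms.

Suppose $H$ is $k_\omega$. Then each $H_x=\varinjlim K_n$ is $k_\omega$. If the semilocal condition failed at $x$, we could choose a loop at $x$ inside the ball of radius $1/n$ with class outside $K_n$. These classes would converge to $1$, which is impossible.

Conversely, suppose $X$ is semilocally $\pi_1$-compact. Cover $X$ by path-connected open sets as in the definition. If $U$ is one of them and $y,z\in U$, then by translation the classes of paths in $U$ from $y$ to $z$ lie in a compact metrizable subset of $G(y,z)$.

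Let $\alpha$ be a loop at $x_0$. Choose $0=t_0<\dots<t_r=1$ and members $U_i$ of the cover with $\alpha[t_{i-1},t_i]\subseteq U_i$. Let $M_i\subseteq G(\alpha(t_{i-1}),\alpha(t_i))$ be the corresponding compact metrizable set. For $0<i<r$, choose a path-connected open neighbourhood $W_i\subseteq U_i\cap U_{i+1}$ of $\alpha(t_i)$.

The loops $\beta$ satisfying $\beta[t_{i-1},t_i]\subseteq U_i$ and $\beta(t_i)\in W_i$ form an open neighbourhood $O_\alpha$ of $\alpha$. Joining $\beta(t_i)$ to $\alpha(t_i)$ inside $W_i$ shows that
$$[\beta]\in M_1M_2\cdots M_r.$$
The right side is a continuous image of the compact metrizable space $\prod_iM_i$. Countably many of the $O_\alpha$ cover the loop space. Lemmas 3.2 and 3.3 now show that $H$ is $k_\omega$. ∎

**Example 5.1.** Let $P=(\mathbb{RP}^2)^{\mathbb N}$, and let $Y=P\vee S^1$. This is a Peano continuum. Let $z$ be the generating loop of $S^1$, and let $\kappa_m$ be an essential loop in the $m$th factor of $P$. The loops $\kappa_m$ converge to the constant loop, so $Y$ is not semilocally simply connected.

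*$Y$ is semilocally $\pi_1$-compact.* It is covered by an open arc and an open set that deformation retracts onto $P$. Choosing either the constant loop or $\kappa_m$ in each factor defines a continuous map $\{0,1\}^{\mathbb N}\to\Omega P$ that meets every homotopy class. Now apply Lemma 3.3(a).

*$\pi_1^q(Y)$ is not first countable.* For each $n$, the classes $a_{n,m}=[z^n\kappa_mz^{-n}]$ converge to $1$ as $m\to\infty$. First countability would give a sequence $a_{n,m_n}\to1$.

Consider the infinite cyclic cover of $Y$, a line with a copy $P_j$ of $P$ attached at each integer $j$. Lift a loop $\beta$ starting at $0$, and retract the lift onto $P_n$. Let $\chi_n(\beta)\in\mathbb Z/2$ be the $m_n$th coordinate of the resulting class in $\pi_1(P)=(\mathbb Z/2)^{\mathbb N}$.

Each $\chi_n$ is homotopy invariant and locally constant. On a neighbourhood of any loop, all but finitely many $\chi_n$ vanish, because the lifts stay in a bounded part of the cover. So the condition "$\chi_n=0$ for all $n\ge1$" defines an open neighbourhood of $1$. It contains no $a_{n,m_n}$, a contradiction.

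Theorem 2 now gives two conclusions.

* $\Pi_1^q(Y)$ is a compatible topological groupoid. Its arrow projection is not open, because $\Pi_1^q(Y)$ is not first countable.
* The space $Y\times\ell^2$ deformation retracts onto $Y$, so its fundamental group is the same topological group. But $Y\times\ell^2$ is not locally compact, so $\Pi_1^q(Y\times\ell^2)$ is not a topological groupoid and is not compatible.

## 6. Unrestricted presentations

**Proposition 6.1.** *There is a presentation in the sense of [14] whose trace-sensitive quotient is a compact metrizable topological groupoid but is not compatible.*

*Proof.* Let $X=\mathbb N\cup\{\infty\}$. Let $G$ be the bundle of groups with the Klein group $\{0,v_1,v_2,v_3\}$ over each $n$ and the trivial group over $\infty$.

Choose pairwise disjoint sets $\Phi_1,\Phi_2,\Phi_3$ of free ultrafilters on $\mathbb N$ such that every infinite subset of $\mathbb N$ belongs to a member of each $\Phi_i$. A recursion of length $\mathfrak c$ does this, since each infinite set belongs to at least $\mathfrak c$ free ultrafilters. Put
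$$E=\bigsqcup_{i=1}^3(\mathbb N\cup\Phi_i),$$
with each summand a subspace of $\beta\mathbb N$. The letter $n$ in summand $i$ represents $(n,v_i)$, and every ultrafilter represents $1_\infty$. Realize all letters by constant paths, and declare all relations that hold in $G$.

The words over $n$ form a discrete clopen subset of $T$, so each arrow over $n$ is a clopen point of $G$. An infinite set of arrows contains infinitely many identities, or contains $(n,v_i)$ for a fixed $i$ and infinitely many $n$. In either case its preimage accumulates at a word representing $1_\infty$. So $G$ is a convergent sequence with limit $1_\infty$, and multiplication is continuous.

The set
$$D=\{((n,v_1),(n,v_2)):n\in\mathbb N\}$$
is not closed in the ordinary topology. We show that its preimage in $T^{(2)}$ is closed. Only pairs of words over $\infty$ need checking.

If two different ultrafilters occur in such a pair, choose disjoint members of them. The resulting neighbourhood contains no composable pair over any $n\in\mathbb N$. Otherwise all letters, if there are any, come from one summand $i$. Nearby pairs over $n$ then take values in $\{0,v_i\}^2$, which does not contain $(v_1,v_2)$. Hence $D$ is closed in the final topology. ∎

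First countability also cannot be dropped from Theorem 3. Present $\Gamma=\pi_1^q(\mathbb H)$ once with the loop space as alphabet, and once with the space $\Gamma$ itself as alphabet. The identity is continuous on letters in both directions. If it were a homeomorphism, evaluation of two-letter words would make multiplication $\Gamma\times\Gamma\to\Gamma$ continuous. This contradicts [7].

## 7. Proof of Theorem 5

Let $\Omega$ be the based loop space of $\mathbb H$, with the uniform metric, and let $\Gamma=\pi_1^q(\mathbb H)$. We construct a closed set $F\subseteq\Gamma$ that omits $1$ and meets the closure of every neighbourhood of $1$.

Label the circles of $\mathbb H$ bijectively by the symbols $z_i$ and $y_{i,m}$, for $i,m\ge1$. Use the same symbols for their standard loops. Only finitely many circles exceed any given diameter. Hence the union of the circles with first index $i$ has diameter tending to $0$ as $i\to\infty$.

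Let
$$w_i(n,m)=z_i^{\,n}\,y_{i,m}\,z_i^{-n},$$
with each of the three factors occupying a third of the interval. For fixed $i$ and $n$, these loops converge to a null-homotopic loop as $m\to\infty$.

For a sequence $\nu=(\nu_1,\nu_2,\dots)$ of positive integers, define the infinite concatenation
$$\lambda_\nu=w_1(\nu_1,\nu_2)\,w_2(\nu_2,\nu_3)\,w_3(\nu_3,\nu_4)\cdots,$$
where the $i$th factor occupies $[1-2^{1-i},1-2^{-i}]$. By the diameter estimate, $\lambda_\nu$ is a continuous loop and $\nu\mapsto\lambda_\nu$ is continuous for the product topology. Put $F=\{[\lambda_\nu]\}$, with $\nu$ ranging over all such sequences.

**The set $F$ omits $1$.** Fix $i$ and let $m=\nu_{i+1}$. Let $r$ be the retraction of $\mathbb H$ onto the two circles $z_i\vee y_{i,m}$ that collapses all other circles. Then $r_*[\lambda_\nu]$ is the nontrivial reduced word $z_i^{\nu_i}y_{i,m}z_i^{-\nu_i}$.

**The set $F$ is closed.** For $\beta\in\Omega$, retract $\beta$ onto the circle $z_i\cong\mathbb R/\mathbb Z$, and lift it to $\mathbb R$ starting at $0$. Let $d_i(\beta)$ be the maximum of this lift. The function $d_i$ is continuous on $\Omega$.

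Suppose $[\beta]=[\lambda_\nu]$. The lift of $r\beta$ to the Cayley tree runs from $1$ to $z_i^{\nu_i}y_{i,m}z_i^{-\nu_i}$, so it passes through the vertex $z_i^{\nu_i}$. Therefore
$$\nu_i\le d_i(\beta).\tag{$**$}$$

Now let $\beta_k\to\beta$ with $[\beta_k]=[\lambda_{\nu^k}]$. By $(**)$, each coordinate sequence $(\nu_i^k)_k$ is bounded. A subsequence of $(\nu^k)$ therefore converges to some $\nu$. Along it, $[\beta_k]$ converges both to $[\beta]$ and to $[\lambda_\nu]$. Since $\Gamma$ is Hausdorff [5], we get $[\beta]=[\lambda_\nu]\in F$. So the preimage of $F$ in $\Omega$ is closed, and $F$ is closed.

**The closure of every open neighbourhood $U$ of $1$ meets $F$.** Set $g_0=1$ and $\nu_1=1$. Suppose $g_{i-1}\in U$ and $\nu_i$ have been chosen. As $m\to\infty$,
$$g_{i-1}\,[w_i(\nu_i,m)]\longrightarrow g_{i-1}.$$
So we can choose $\nu_{i+1}$ with
$$g_i=g_{i-1}\,[w_i(\nu_i,\nu_{i+1})]\in U.$$
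This defines a sequence $\nu$. The class $g_i$ is represented by $\lambda_\nu$ stopped at time $1-2^{-i}$, and these stopped loops converge uniformly to $\lambda_\nu$. Hence $[\lambda_\nu]\in\overline U\cap F$.

Thus $1$ and $F$ have no disjoint neighbourhoods, and $\Gamma$ is not regular. ∎
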